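\documentclass[final]{amsart}

\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\eps}{\epsilon}
\newcommand{\qu}{q_{\uparrow}}
\newcommand{\qd}{q_{\downarrow}}
\newcommand{\cq}{\check q}

\begin{document}

\title{Layer dynamics under long delays:\\ Stability, interaction and coarsening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study trains of pulses and transition layers in systems $\dot x(t)=F(x(t),x(t-\tau))$ with a long delay. We prove that spectral stability of the individual layers, a condition in which $\tau$ does not appear, implies nonlinear stability of the manifold of well separated trains. The basin of attraction and the decay rate per round trip depend neither on $\tau$ nor on the number of layers. We derive the interaction law of the layers with a rigorous error bound, and obtain the orbital stability of temporal dissipative solitons and square waves, uniformly in the delay. For the equation $\eps\dot x=-x+f(x(t-1))$ with monotone negative, or odd positive, feedback we verify the spectral condition and determine the lifetime of the metastable oscillations. For generic initial data the zeros disappear in pairs, closest pair first, and the $k$-th pair lives for a time $\exp(\lambda\ell_k/\eps)$, up to a power of $\eps$. The rate $\lambda$ comes from an explicit characteristic equation, and $\ell_k$ is read off from the zeros of the initial function.
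\end{abstract}

\maketitle

\section{Introduction}

A system with a long feedback loop behaves in many respects like a spatially extended medium. The delay line stores a pattern, and each round trip returns a slightly modified copy of it. Often the pattern consists of a few narrow layers separated by long plateaus. One then expects the layers to keep their shape, and the dynamics to reduce to a slow motion of their positions. Such a reduction has to be justified uniformly in the delay. As the delay grows, an unbounded number of Floquet exponents approach the imaginary axis, and the general theorems on linearized stability give no control on the size of the region in which they apply.

We consider the system
\begin{equation}\label{dde}
\dot x(t)=F\bigl(x(t),x(t-\tau)\bigr),\qquad x\in\bR^n,\quad F\in C^2,\quad \tau\gg1 .
\end{equation}
Its pulses are known as temporal dissipative solitons; they occur in lasers and in neurons with delayed feedback, see \cite{YRSW} and the references there. The classical source of transition layers is the singularly perturbed equation $\eps\dot x=-x+f(x(t-1))$ of nonlinear optics and physiology \cite{MN}. On the fast time scale, with $\tau=1/\eps$, it reads
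\begin{equation}\label{scalar}
\dot x(t)=-x(t)+f\bigl(x(t-\tau)\bigr).
\end{equation}
When $f$ is monotone, the rapid oscillations of \eqref{scalar} are typically transient. However they can last for a time which is exponentially large in $\tau$, and in simulations they are hard to tell from stable periodic solutions.

We address two problems. The first is to prove, for general systems \eqref{dde}, that trains of spectrally stable layers are nonlinearly stable and obey a finite dimensional law of motion. The second is to determine how long the transients of \eqref{scalar} last, and in which order their zeros disappear, for initial data which are not prepared in any way.

\subsection{Prior results on layers in delay equations}

Mallet-Paret and Nussbaum \cite{MN} constructed square waves of \eqref{scalar} and described their jumps by transition layer equations. Lin \cite{Lin} treated the bifurcation of periodic solutions from connecting orbits of delay equations. For monotone $f$, Chow, Lin and Mallet-Paret \cite{CLM} proved that the layers exist and are unique, and Huang \cite{Hu} studied the stability of the square wave. The analogy with extended media was developed in \cite{GP}. Sieber, Wolfrum, Lichtner and Yanchuk \cite{SWLY} proved a stability criterion for periodic orbits whose period remains bounded as $\tau\to\infty$. For solitons, whose period is close to $\tau$, Yanchuk, Ruschel, Sieber and Wolfrum \cite{YRSW} identified the profile equation and divided the Floquet spectrum into a pseudo-continuous and an interface part. That analysis is linear. Interaction equations for fronts and pulses have been derived by asymptotic methods, see \cite{Ni,Vl}.

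The exponentially long transients of \eqref{scalar} were investigated by Grotta-Ragazzo, Malta and Pakdaman \cite{GPM,GMP}; see also the account in \cite{PGMP}. They found that metastability requires a symmetry, such as oddness of $f$, when the feedback is positive, and no symmetry when it is negative. They obtained exponentially small bounds on the drift of the zeros, and gave asymptotic expressions for this drift and for the transient time. We are not aware of an earlier proof of matching upper and lower bounds for the lifetime, from general initial data and through the successive annihilations. Nor are we aware of a nonlinear stability theorem for trains of layers in general systems \eqref{dde}.

For parabolic equations the corresponding theory is well developed. Slow motion in the Allen--Cahn equation was established in \cite{CP,FH}, and Chen \cite{Ch04} added generation and annihilation. Weak interaction laws for systems are proved in \cite{Ei,ZM}; see also \cite{Sa}.

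\subsection{Statement of the main results}

A layer takes a time $T=\tau+\rho$ to complete a round trip, where $\rho>0$ is independent of $\tau$. It may return as a different layer, as a rising edge does under negative feedback. We therefore consider a finite set $\cQ$ of nonconstant functions $q:\bR\to\bR^n$, with a permutation $q\mapsto\cq$ which assigns to each layer its predecessor, such that
\begin{equation}\label{profile}
\dot q(s)=F\bigl(q(s),\cq(s+\rho)\bigr),\qquad q\in\cQ .
\end{equation}
Fix $r\ge1$ such that the $r$-th power of the permutation is the identity. Let $A_q(s)$ and $B_q(s)$ be the two partial derivatives of $F$ at $(q(s),\cq(s+\rho))$, and let $U_q(s,s')$ be the evolution operator of $\dot v=A_qv$. The linearized round trip is
\begin{equation}\label{Mq}
(M_qv)(s)=\int_{-\infty}^s U_q(s,s')B_q(s')v(s'+\rho)\,ds',
\qquad \cM_q=M_qM_{\cq}\cdots\quad(r\text{ factors}).
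\end{equation}

\begin{definition}\label{d:adm}
The family $\cQ$ is admissible if the following hold for each $q\in\cQ$.
\begin{enumerate}
\item The function $q$ converges exponentially to limits $q(\pm\infty)$.
\item The eigenvalues of $A_q(\pm\infty)$ have negative real part.
\item On the space of bounded continuous functions, $1$ is an isolated, algebraically simple eigenvalue of $\cM_q$, and the rest of the spectrum lies in the open unit disk.
\end{enumerate}
\end{definition}

By (1) and (2) there is $\nu_0>0$ with $|U_q(s,s')|\le Ce^{-2\nu_0(s-s')}$ for $s\ge s'$, so $M_q$ is bounded. Differentiation of \eqref{profile} shows that $M_q$ maps the derivative of $\cq$ to $\dot q$. Hence $\cM_q\dot q=\dot q$.

\begin{remark}
For a pulse with $r=1$, the operator $M_q$ is a compact perturbation of the convolution with symbol $e^{i\omega\rho}(i\omega-A_q(\infty))^{-1}B_q(\infty)$. The eigenvalues of this symbol trace out the pseudo-continuous spectrum of \cite{YRSW}, and $M_qv=\mu v$ is the eigenvalue problem for the interface spectrum. Thus (3) is the linear stability criterion of that paper.
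\end{remark}

In Lemma \ref{l:adj} we construct adjoint functions $\psi_q,\zeta_q$, which satisfy
\begin{equation}\label{adj}
-\dot\psi_q=A_q^{\top}\psi_q+\zeta_q,\qquad
\zeta_{\cq}(s+\rho)=B_q(s)^{\top}\psi_q(s),\qquad \int_\bR\zeta_q\cdot\dot q\,ds=1,
\end{equation}
and decay exponentially. We fix any $\lambda>0$ for which
\begin{equation}\label{decay}
|q(s)-q(\pm\infty)|+|\psi_q(s)|\le Ce^{-\lambda|s|},\qquad \pm s\ge0,\quad q\in\cQ .
\end{equation}

An \emph{$N$-layer pattern} is a sequence $(q_j)_{j\in\bZ}$ in $\cQ$ with $q_j(+\infty)=q_{j+1}(-\infty)$ and $\cq_j=q_{j-N}$. A \emph{configuration} is an increasing sequence $p=(p_j)_{j\in\bZ}$ with $p_{j+N}=p_j+T$. We set
\[
l_j=p_{j+1}-p_j,\qquad d(p)=\min_j l_j,\qquad \delta(p)=e^{-\lambda d(p)},
\]
and define the \emph{train}
\begin{equation}\label{train}
\Phi(t;p)=q_j(t-p_j)+\sum_{i<j}\bigl[q_i(t-p_i)-q_i(+\infty)\bigr]+\sum_{i>j}\bigl[q_i(t-p_i)-q_i(-\infty)\bigr].
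\end{equation}
It does not depend on $j$, and it has period $rT$. Write $\psi_j,\zeta_j$ for $\psi_{q_j},\zeta_{q_j}$, and let $z_j^\pm=q_{j\pm1}-q_j(\pm\infty)$. The two neighbors of a layer act on it through
\begin{align}
H_j^\pm(l)&=\psi_j(\pm\tfrac l2)\cdot z_j^\pm(\mp\tfrac l2)-\int_0^\rho\zeta_{j-N}(s\pm\tfrac l2)\cdot z^\pm_{j-N}(s\mp\tfrac l2)\,ds,\label{H}\\
G_j(p)&=\frac1r\sum_{i=1}^r\Bigl[H^+_{j+iN}(l_j)-H^-_{j+iN}(l_{j-1})\Bigr].\label{G}
\end{align}

\begin{theorem}{\bf Stability and law of motion.}\label{t:main}
Let $\cQ$ be admissible. There are constants $C,D,\eta_0,\nu>0$, independent of $\tau$, of $N$ and of the pattern, with the following property. Let $d(p^0)\ge D+1$, and let $x$ solve \eqref{dde} with continuous initial data such that
\[
\eta:=\sup_{-\tau\le t\le0}|x(t)-\Phi(t;p^0)|\le\eta_0 .
\]
Then there is a Lipschitz path of configurations $p(t)$, with $|p(0)-p^0|\le C(\eta+\delta(p^0))$, defined up to the first time $t_b\le\infty$ at which $d(p(t))=D$. Up to that time the solution exists and
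\begin{equation}\label{main-bound}
|x(t)-\Phi(t;p(t))|\le C\bigl(\eta e^{-\nu t/T}+\delta(p(t))\bigr),
\end{equation}
while for all $j$ and almost all $t$
\begin{equation}\label{main-law}
T\dot p_j=G_j(p)+O\bigl(\delta(p)^{3/2}+\eta e^{-\nu t/T}\bigr).
\end{equation}
\end{theorem}

Since $N$ may be as large as $T/(D+1)$, the theorem covers delay lines which are filled with layers at positive density. The other extreme, $N=1$, is the case of a soliton ($r=1$) or of a square wave ($r=2$).

\begin{corollary}{\bf Solitons and square waves.}\label{c:one}
Let $\cQ$ be admissible and let $\Phi$ be a train with $N=1$. There are $C,\xi_0,\nu>0$, independent of $\tau$, such that for all large $\tau$ the system \eqref{dde} has a periodic solution $x_*$ of period $rT+O(e^{-\lambda\tau})$, with $|x_*-\Phi|\le Ce^{-\lambda\tau}$ on $[-\tau,rT]$. If the initial data of a solution $x$ lie at uniform distance $\xi\le\xi_0$ from a segment of $x_*$, then for some $\sigma\in\bR$
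\[
|x(t)-x_*(t+\sigma)|\le C\xi e^{-\nu t/T},\qquad t\ge0 .
\]
\end{corollary}

For the scalar equation \eqref{scalar} we make no spectral assumption. We impose the usual conditions on the feedback.

\smallskip
\noindent{\bf (F)} The $C^2$ function $f$ maps an interval $[a,b]$ onto itself, where $a<0<b$. It satisfies $f(0)=0$, $|f'(0)|>1$ and $\gamma:=\sqrt{f'(a)f'(b)}<1$, and the only fixed points of $f\circ f$ in $[a,b]$ are $a,0,b$. Either $f'<0$ on $[a,b]$ (negative feedback), or $f'>0$ on $[a,b]$, $a=-b$ and $f$ is odd (positive feedback).
\smallskip

We use the following theorem of \cite{CLM}. For negative feedback there is a unique $\rho>0$ for which
\begin{equation}\label{layers}
\dot q_\uparrow(s)=-\qu(s)+f(\qd(s+\rho)),\qquad \dot q_\downarrow(s)=-\qd(s)+f(\qu(s+\rho))
\end{equation}
has a solution running from $(a,b)$ at $s=-\infty$ to $(b,a)$ at $s=+\infty$. This solution is unique up to translation, and its components are monotone. Each of the two layers is then the predecessor of the other. For positive feedback we apply the theorem to $-f$. Oddness and uniqueness give $\qd=-\qu$, so each layer is its own predecessor for \eqref{scalar}. In both cases we take $\cQ=\{\qu,\qd\}$ and $r=2$. The patterns are the alternating sequences, with $N$ odd for negative and $N$ even for positive feedback. The equation
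\begin{equation}\label{char}
1+z=\gamma e^{\rho z}
\end{equation}
has exactly two real roots, $-\lambda_-\in(-1,0)$ and $\lambda_+>0$.

\begin{proposition}{\bf Admissibility.}\label{p:adm}
Assume {\rm(F)}. Then $\{\qu,\qd\}$ is admissible, and \eqref{decay} holds with $\lambda=\min\{\lambda_-,\lambda_+\}$. There are constants $K_\pm>0$, given in \eqref{K}, and $\kappa>0$ such that
\begin{equation}\label{scalar-law}
G_j(p)=K_+e^{-\lambda_+(p_{j+1}-p_j)}-K_-e^{-\lambda_-(p_j-p_{j-1})}+O\bigl(e^{-(\lambda+\kappa)d(p)}\bigr).
\end{equation}
\end{proposition}

Now let $\varphi\in C^1([-1,0],[a,b])$ have only simple zeros, none of them at an endpoint. Mark these zeros on the circle $\bR/\bZ$, and mark the point $0$ as well if $\varphi(0)f(\varphi(-1))<0$. The number $N$ of marked points is odd for negative and even for positive feedback. As long as two or more points remain, delete the endpoints of the shortest arc between neighboring points. We call $\varphi$ \emph{generic} if this arc is unique at each step; the generic functions are open and dense in $C^1([-1,0],[a,b])$. Let $\ell_1<\ell_2<\dots<\ell_{\lfloor N/2\rfloor}$ be the lengths of the successive shortest arcs.

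Let $V(t)$ be the number of sign changes of $x$ on $[t-\tau,t]$, rounded up to the parity of $N$. This is the discrete Lyapunov function of \cite{MS}, where it is shown to be nonincreasing in $t$.

\begin{theorem}{\bf Lifetime of metastable oscillations.}\label{t:life}
Assume {\rm(F)}, let $\varphi$ be generic, and let $x$ solve \eqref{scalar} with $x(t)=\varphi(t/\tau)$ on $[-\tau,0]$. Set $t_k^*=\inf\{t\ge0: V(t)\le N-2k\}$ and $\lambda=\min\{\lambda_-,\lambda_+\}$. There is $C=C(f,\varphi)$ such that for all large $\tau$
\begin{equation}\label{life}
\tau^{-C}e^{\lambda\ell_k\tau}\le t_k^*\le\tau^{C}e^{\lambda\ell_k\tau},\qquad k=1,\dots,\lfloor N/2\rfloor .
\end{equation}
As $t\to\infty$, the solution converges to a translate of the square wave of Corollary \ref{c:one} if the feedback is negative, and to $a$ or $b$ if it is positive.
\end{theorem}

\begin{remark}
The deletion rule is the one known from Allen--Cahn coarsening \cite{BDG,Ch04}. The interaction \eqref{scalar-law}, however, is not reciprocal. If $\lambda_-<\lambda_+$, the later layer of the closest pair does almost all of the moving; if $\lambda_+<\lambda_-$, the earlier one does.
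\end{remark}

Section 2 contains the adjoint functions and the residual estimates. In section 3 we bound the evolution of the linearization about a fixed train by comparing it, cell by cell, with the round trips of a single layer. In section 4 we prove Theorem \ref{t:main} and Corollary \ref{c:one}. There we use the renormalization technique of \cite{Pr,BDKP}, in which the linearization is held fixed over one decay time and then updated. Proposition \ref{p:adm} is proved in section 5 and Theorem \ref{t:life} in section 6. Both use lemmas on the scalar problem which are collected in section 7. Section 8 discusses the scope of the results.

\subsection{Notation}

We write $\|\cdot\|$ for the supremum norm, $\|\cdot\|_J$ for the supremum over an interval $J$, and $|p-p'|=\max_j|p_j-p_j'|$. The letters $C$ and $\kappa$ denote large and small positive constants which may change from line to line. In sections 2--4 they depend only on $F$, $\cQ$ and $\lambda$. The \emph{cells} of a configuration are the intervals
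\[
I_j=[\,p_j-l_{j-1}/2,\ p_j+l_j/2\,].
\]
We abbreviate $d=d(p)$ and $\delta=\delta(p)$, and always take $d$ large. Since $d\le T$, this implies $\tau\le T\le2\tau$.

\section{Bounds and Residual Estimates on $N$-Layer Trains}

\subsection{The adjoint functions}

\begin{lemma}\label{l:adj}
Let $\cQ$ be admissible. There are exponentially decaying $C^1$ functions $\psi_q,\zeta_q$ which satisfy \eqref{adj}, and there is $\theta\in(0,1)$, such that for every pattern, every bounded continuous $v$ and all $k\ge0$
\begin{equation}\label{power}
\bigl\|M_{q_{j+kN}}\cdots M_{q_{j+N}}v-\pi_{q_j}(v)\,\dot q_{j+kN}\bigr\|\le C\theta^k\|v\|,\qquad \pi_q(v):=\int_\bR\zeta_q\cdot v\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Define the functional $\pi_q$ by writing the spectral projection of $\cM_q$ at $1$ as $v\mapsto\pi_q(v)\dot q$. Then $\pi_q(\dot q)=1$, and the powers of $\cM_q$ converge exponentially to this projection. This gives the inequality in \eqref{power}. Letting $k\to\infty$ in $\cM_q^kM_q=M_q\cM_{\cq}^k$ we find
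\begin{equation}\label{intertwine}
\pi_qM_q=\pi_{\cq}.
\end{equation}

It remains to represent $\pi_q$. Let $W(s)=e^{\kappa|s|}$. The kernel of $M_q$ decays exponentially, so $W^{-1}\cM_qW\to\cM_q$ in operator norm as $\kappa\to0$. For small $\kappa$ the spectrum of $W^{-1}\cM_qW$ therefore consists of one simple eigenvalue near $1$ and a compact subset of the open unit disk. That eigenvalue equals $1$, because $W^{-1}\dot q$ is fixed. Thus the powers of $W^{-1}\cM_qW$ are bounded, and
\[
|\pi_q(v)|\,\|W^{-1}\dot q\|=\lim_{k\to\infty}\|W^{-1}\cM_q^kv\|\le C\|W^{-1}v\| .
\]
By the Riesz representation theorem, $\pi_q$ is integration against a vector measure $\mu_q$ with $\int W\,d|\mu_q|<\infty$. The function
\[
\psi_q(s)=\int_{[s,\infty)}U_q(s',s)^{\top}d\mu_q(s')
\]
decays exponentially at both ends. By \eqref{intertwine} and Fubini's theorem, $\pi_{\cq}(v)=\int\psi_q(s)\cdot B_q(s)v(s+\rho)\,ds$. Hence each $\mu_q$ has a bounded density $\zeta_q$, given by the second identity in \eqref{adj}. It follows in turn that the $\psi_q$ are continuous, that the $\zeta_q$ are continuous, that the $\psi_q$ are $C^1$ and satisfy the first identity, and that the $\zeta_q$ are $C^1$.
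\end{proof}

By \eqref{profile}, \eqref{adj} and \eqref{decay}, the functions $\dot q,\ddot q,\dot\psi_q,\zeta_q,\dot\zeta_q$ are $O(e^{-\lambda|s|})$. Consequently $H_j^\pm$ and its derivative are $O(e^{-\lambda l})$. Moreover, for any $N$-periodic sequence $c$ with $|c|\le1$,
\begin{equation}\label{taylor}
\Phi(t;p-c)=\Phi(t;p)+\sum_jc_j\dot q_j(t-p_j)+O(|c|^2),\qquad \sum_j|\dot q_j(t-p_j)|\le C .
\end{equation}

\subsection{Residual estimates}

Let $y_j(s)=\Phi(p_j+s;p)-q_j(s)$ be the contribution of the other layers near $p_j$. Since $p_j-\tau=p_{j-N}+\rho$, we have
\begin{equation}\label{delayed}
\Phi(p_j+s-\tau;p)=\cq_j(s+\rho)+y_{j-N}(s+\rho).
\end{equation}
The residual of the train is $R(t)=F(\Phi(t),\Phi(t-\tau))-\dot\Phi(t)$.

\begin{lemma}\label{l:res}
We have $\|R\|\le C\delta$, and
\begin{align}
|y_j(s)|&\le C\min\{\delta e^{\lambda|s|},\delta^{1/2}\} &&\text{if } {\rm dist}(p_j+s,I_j)\le\rho,\label{y1}\\
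|y_j(s)|&\le C\delta^{1/4} &&\text{if } {\rm dist}(p_j+s,I_j)\le d/4+\rho,\label{y2}\\
y_j(s)&=z_j^+(s-l_j)+O(\delta) &&\text{if } 0\le s\le l_j/2+\rho,\label{y3}\\
y_j(s)&=z_j^-(s+l_{j-1})+O(\delta) &&\text{if } -l_{j-1}/2\le s\le\rho.\label{y4}
\end{align}
In addition $\sum_{i\ne j}|\dot q_i(t-p_i)|\le C\delta^{1/2}$ on $I_j$.
\end{lemma}

\begin{proof}
For $p_{j-1}\le t\le p_{j+1}$ the $i$-th term of the sums in \eqref{train} and its derivative are $O(e^{-\lambda|t-p_i|})$. Summing geometric series gives all statements but the first, and shows that \eqref{y3} and \eqref{y4} may be differentiated.

Let $t=p_j+s$ with $0\le s\le l_j/2$; the other half of the cell is treated in the same way. In $\bR^{2n}$ put
\[
E=(q_j(\infty),\cq_j(\infty)),\quad X=(q_j(s),\cq_j(s+\rho))-E,\quad Z=\bigl(z_j^+(s-l_j),z^+_{j-N}(s-l_j+\rho)\bigr).
\]
Then $F(E)=0$. By \eqref{delayed}, \eqref{y3} and the profile equations for $q_j$ and $q_{j+1}$,
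\[
R(t)=F(E+X+Z)-F(E+X)-F(E+Z)+F(E)+O(\delta)=O(|X||Z|+\delta).
\]
Finally $|X||Z|\le Ce^{-\lambda s}e^{-\lambda(l_j-s)}\le C\delta$.
\end{proof}

\section{The Frozen Linearization and its Evolution}

Fix a train $\Phi=\Phi(\cdot;p)$, and let $A(t),B(t)$ be the partial derivatives of $F$ at $(\Phi(t),\Phi(t-\tau))$. We study
\begin{equation}\label{lin}
\dot w(t)=A(t)w(t)+B(t)w(t-\tau)+h(t),\qquad t\ge t_0,\qquad \xi:=\|w\|_{[t_0-\tau,t_0]} .
\end{equation}
Over a bounded number of round trips each layer feels only a bounded part of the delay line, up to an exponentially small error. This is why estimates in the supremum norm are uniform in $\tau$ and $N$.

\begin{proposition}\label{p:lin}
For each integer $m\ge4$ there is $C_m$ such that the following hold if $d\ge C_m$. For $t_0\le t'\le t_0+2mT$,
\begin{equation}\label{growth}
\|w\|_{[t_0-\tau,t']}\le C_m\bigl(\xi+\|h\|_{[t_0,t']}\bigr).
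\end{equation}
With $\bar h=\|h\|_{[t_0,t_0+2mT]}$, there is an $N$-periodic sequence $c$ such that $|c|\le C(\xi+\bar h)$ and
\begin{equation}\label{contract}
\Bigl|w(t)-\sum_jc_j\dot q_j(t-p_j)\Bigr|\le\bigl(C\theta^m+C_me^{-\kappa d}\bigr)\xi+C_m\bar h
\end{equation}
for $t_0+(m-1)T\le t\le t_0+mT$. The constants $C$ and $\kappa$ do not depend on $m$.
\end{proposition}

\begin{proof}
By \eqref{delayed} and \eqref{y1}, $A(t)=A_{q_j}(t-p_j)+O(\delta^{1/2})$ on $I_j$. For large $d$, Gronwall's inequality bounds the evolution operator of $\dot v=Av$ by $Ce^{-\frac32\nu_0(t-t')}$ within one cell. An interval $[t',t]$ meets at most $2+(t-t')/d$ cells, so the bound $C^2e^{-\nu_0(t-t')}$ holds for all $t\ge t'$. Variation of constants on at most $4m$ consecutive intervals of length $\tau$ gives \eqref{growth}.

Relabel the layers so that $I_1\cup\dots\cup I_N$, an interval of length $T$, lies in $[t_0+T,t_0+3T]$. Let $\tilde w$ be the restriction of $w$ to $[t_0,t_0+4T]$, continued by constants. Then $\|\tilde w\|\le C(\xi+\bar h)$. For $1\le j\le N$ put
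\[
c_j=\pi_{q_j}\bigl(\tilde w(p_j+\cdot)\bigr),
\]
and extend $c$ periodically. A time $t$ as in \eqref{contract} can be written $t=p_j+s_*+kT$, with $1\le j\le N$, $p_j+s_*\in I_j$ and $m-4\le k\le m-1$. For $0\le i\le k$ we compare
\[
w^i(s)=w(p_j+s+iT)\qquad\text{with}\qquad v^i=M_{q_{j+iN}}\cdots M_{q_{j+N}}\tilde w(p_j+\cdot)
\]
on $J=[s_*-d/4,s_*+d/4]$. Both are bounded by $E=C_m(\xi+\bar h)$. The differences $u^i=w^i-v^i$ satisfy $u^0=0$ on $J$. By \eqref{delayed} and \eqref{y2}, for $i\ge1$ and $s\in J$,
\[
\dot u^i(s)=A_{q_{j+iN}}(s)u^i(s)+B_{q_{j+iN}}(s)u^{i-1}(s+\rho)+O(\delta^{1/4}E+\bar h).
\]
Integrating from the left end of $J$, we obtain by induction on $i$
\[
|u^i(s)|\le C^i\bigl(Ee^{-\nu_0(s-s_*+d/4)}+\delta^{1/4}E+\bar h\bigr),\qquad s_*-d/4\le s\le s_*+d/4-i\rho .
\]
If $d\ge4m\rho$ we may take $i=k$ and $s=s_*$, which gives $|w(t)-v^k(s_*)|\le C_m(e^{-\kappa d}\xi+\bar h)$. By \eqref{power},
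\[
|v^k(s_*)-c_j\dot q_{j+kN}(t-p_{j+kN})|\le C\theta^{m-4}(\xi+\bar h).
\]
Since $t\in I_{j+kN}$, the remaining terms of the sum in \eqref{contract} add up to $O(\delta^{1/2}|c|)$.
\end{proof}

We now fix $m\ge r+4$, and then a lower bound for $d$, such that the coefficient of $\xi$ in \eqref{contract} is at most $\frac18$. We set $\nu=(\ln4)/m$.

\section{Nonlinear Stability by Renormalization}

\subsection{Decay of the remainder}

\begin{proposition}\label{p:step}
There are $C_1,D_1,\eta_1>0$ with the following property. Suppose that $d(p)\ge D_1$ and that $\|x-\Phi(\cdot;p)\|_{[t_0-\tau,t_0]}\le\eta\le\eta_1$. Then the solution of \eqref{dde} exists up to $t_0+2mT$, and there is a configuration $p'$ such that
\begin{align}
\|x-\Phi(\cdot;p)\|_{[t_0-\tau,t_0+2mT]}+|p'-p|&\le C_1(\eta+\delta(p)),\label{step1}\\
\|x-\Phi(\cdot;p')\|_{[t_0+mT-\tau,t_0+mT]}&\le\tfrac14\eta+C_1\delta(p).\label{step2}
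\end{align}
\end{proposition}

\begin{proof}
As long as it is bounded by $1$, the remainder $w=x-\Phi(\cdot;p)$ solves \eqref{lin} with
\[
h=R+O\bigl(|w(t)|^2+|w(t-\tau)|^2\bigr).
\]
For small $\eta+\delta$, Lemma \ref{l:res}, the bound \eqref{growth} and a continuity argument give $|w|\le C(\eta+\delta)$ up to $t_0+2mT$. Hence $\bar h\le C(\delta+\eta^2)$. Take $c$ from Proposition \ref{p:lin} and put $p'=p-c$. By \eqref{taylor} and \eqref{contract}, the left side of \eqref{step2} is at most $\frac18\eta+C(\delta+\eta^2)$.
\end{proof}

\subsection{Bounds on the layer dynamics}

Proposition \ref{p:step} locates the layers only to within $O(\delta)$, which is the size of the force we wish to compute. We correct the positions by setting
\[
\Lambda_j(p)=p_j-\int_{I_j}\zeta_j(t-p_j)\cdot\bigl(x(t)-\Phi(t;p)\bigr)\,dt .
\]
As in the parabolic theory \cite{Sa}, the force then appears as a pair of boundary terms at the ends of the cell.

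\begin{lemma}\label{l:force}
Let $\delta\le\omega\le1$. Suppose that $x$ solves \eqref{dde} and satisfies $|x-\Phi(\cdot;p)|\le\omega$ within distance $1$ of $I_j\cup\dots\cup I_{j+rN}$. Then
\begin{equation}\label{incr}
\Lambda_{j+rN}(p)-\Lambda_j(p)-rT=rG_j(p)+O(\omega^2+\omega\delta^{1/2}).
\end{equation}
If $|p'-p|\le\omega$, then
\begin{equation}\label{base}
\Lambda_i(p')-\Lambda_i(p)=O(\omega^2+\omega\delta^{1/2}),\qquad j\le i\le j+rN .
\end{equation}
\end{lemma}

\begin{proof}
Put $s_-=-l_{j-1}/2$, $s_+=l_j/2$ and $Y_i(s)=x(p_i+s)-q_i(s)=y_i(s)+O(\omega)$. Let $i$ be one of $j+N,\dots,j+rN$. On $[s_-,s_+]$,
\[
\dot Y_i=A_{q_i}Y_i+B_{q_i}Y_{i-N}(\cdot+\rho)+O\bigl(|Y_i|^2+|Y_{i-N}(\cdot+\rho)|^2\bigr).
\]
By \eqref{adj} and \eqref{y1}, therefore,
\[
\frac{d}{ds}(\psi_i\cdot Y_i)=-\zeta_i\cdot Y_i+(\zeta_{i-N}\cdot Y_{i-N})(s+\rho)
+O\Bigl(e^{-\lambda|s|}\bigl(\omega^2+\min\{\delta^2e^{2\lambda|s|},\delta\}\bigr)\Bigr).
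\]
The integral of the error term is $O(\omega^2+\delta^{3/2})$. Hence
\[
\int_{s_-}^{s_+}\bigl(\zeta_{i-N}\cdot Y_{i-N}-\zeta_i\cdot Y_i\bigr)ds
=\Bigl[\psi_i(s)\cdot Y_i(s)-\int_s^{s+\rho}\zeta_{i-N}\cdot Y_{i-N}\,ds'\Bigr]_{s_-}^{s_+}+O(\omega^2+\delta^{3/2}).
\]
In the bracket the adjoint functions are $O(\delta^{1/2})$. By \eqref{y3} and \eqref{y4}, the functions $Y$ there differ from the tail of the nearest neighbor by $O(\omega)$. So the bracket equals $H_i^+(l_j)-H_i^-(l_{j-1})+O(\omega\delta^{1/2})$. Now sum over the $r$ values of $i$. The left side telescopes. As $\zeta_{j+rN}=\zeta_j$ and $y_{j+rN}=y_j$, its sum is $\Lambda_{j+rN}-\Lambda_j-rT$. This proves \eqref{incr}.

For \eqref{base}, put $c=p'-p$ and differentiate $\Lambda_i$ along the segment from $p$ to $p'$. On this segment $x-\Phi=O(\omega)$. The terms in which the derivative falls on $\zeta_i$ or on the ends of the cell are thus $O(\omega^2)$. The other terms are
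\[
c_i-\sum_kc_k\int_{I_i}\zeta_i(t-p_i)\cdot\dot q_k(t-p_k)\,dt=O(\omega\delta^{1/2}),
\]
by the normalization in \eqref{adj} and the last statement of Lemma \ref{l:res}.
\end{proof}

\subsection{The renormalization iteration}

We prove Theorem \ref{t:main}. Let $t_k=kmT$. Starting from $p^0$, we apply Proposition \ref{p:step} at the times $t_k$ and obtain configurations $p^1,p^2,\dots$. We stop at the first index $k_*\le\infty$ for which $d(p^{k_*})<D-1$. Put
\[
\delta_k=\delta(p^k),\qquad \omega_k=4^{-k}\eta+\delta_k .
\]
By taking $\eta_0$ small and $D$ large, we make all $\omega_k$ with $k<k_*$ as small as we wish. We claim that
\begin{equation}\label{induct}
\|x-\Phi(\cdot;p^k)\|_{[t_k-\tau,t_k]}\le4^{-k}\eta+4C_1\delta_k .
\end{equation}
This holds for $k=0$. If it holds for some $k<k_*$, then Proposition \ref{p:step} applies and $|p^{k+1}-p^k|\le C\omega_k$, so that $\frac12\le\delta_{k+1}/\delta_k\le2$. By \eqref{step2} the next error is at most $4^{-k-1}\eta+2C_1\delta_k$, which gives \eqref{induct} for $k+1$. Since $\omega_{k-1}\le4\omega_k$, the bound \eqref{step1} also yields
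\begin{equation}\label{window}
|x(t)-\Phi(t;p^k)|\le C\omega_k,\qquad \max\{t_{k-1},0\}\le t\le t_{k+2},\quad k<k_* .
\end{equation}

For $1\le j\le N$, let $P_j(\cdot;p)$ be the piecewise linear function which takes the value $\Lambda_{j+irN}(p)-irT$ at the node $p_j+irT$, for integers $i$. Put $P_{j+N}=P_j+T$. We use $P(t;p^k)$ and $P(t;p^{k+1})$ for $t\in[t_k,t_{k+1}]$ and $1\le k<k_*$. As $m\ge r+4$, only cells well inside the interval in \eqref{window} are involved, and Lemma \ref{l:force} applies with $\omega=C\omega_k$. With $e_k=\omega_k^2+\omega_k\delta_k^{1/2}$ it gives
\begin{equation}\label{Pest}
\begin{gathered}
P(t;p^k)=p^k+O(\omega_k),\qquad T\partial_tP(t;p^k)=G(p^k)+O(e_k),\\
P(t;p^{k+1})-P(t;p^k)=O(e_k).
\end{gathered}
\end{equation}
For the last estimate, observe that the values at the nodes change by $O(e_k)$, while the nodes move by $O(\omega_k)$ and the slopes are $O(\omega_k)$. Define
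\[
p(t)=P(t;p^k)+\frac{t-t_k}{mT}\Bigl[P(t_{k+1};p^{k+1})-P(t_{k+1};p^k)\Bigr],\qquad t_k\le t\le t_{k+1},\quad 1\le k<k_*,
\]
and $p(t)=P(t_1;p^1)+(t-t_1)G(p^0)/T$ on $[0,t_1]$. This path is continuous. On $[t_k,t_{k+1}]$, for every $k<k_*$, it satisfies
\[
|p(t)-p^k|\le C\omega_k,\qquad T\dot p=G(p^k)+O(e_k)=G(p(t))+O(e_k),
\]
where we used that the Lipschitz constant of $G$ near $p^k$ is $O(\delta_k)$. On the same interval $\delta(p(t))$ is comparable to $\delta_k$, and $4^{-k}\le4e^{-\nu t/T}$. Moreover $e_k\le C(4^{-k}\eta+\delta_k^{3/2})$. This proves \eqref{main-law}, and \eqref{main-bound} follows from \eqref{window} and \eqref{taylor}. Finally $d(p(0))>D$, and if $k_*$ is finite then $d(p(t_{k_*}))<D$. So the path has been defined up to $t_b$. \hfill$\Box$

\subsection{Solitons and square waves}

We prove Corollary \ref{c:one}. If $N=1$ then $d=T$ for all configurations, so $t_b=\infty$ and $\delta=e^{-\lambda T}$. Fix a small $\omega>0$, independent of $\tau$, and take $\tau$ so large that $\delta$ is much smaller than $\omega$. Call a solution \emph{trapped} if for each $t_0\ge0$ it lies within $\omega$ of some train on $[t_0-\tau,t_0]$. By Theorem \ref{t:main}, every solution which starts within $C\delta$ of a train is trapped.

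Let $\tilde x$ be trapped and let $x$ be a solution with $\|x-\tilde x\|_{[t_0-\tau,t_0]}\le\xi\le\omega$. By \eqref{step1}, both remain within $C\omega$ of one train $\Phi$ up to $t_0+2mT$. Hence $w=x-\tilde x$ solves \eqref{lin} with $|h|\le C\omega(|w(t)|+|w(t-\tau)|)$, and \eqref{growth} gives $\bar h\le C\omega\xi$. The sequence $c$ of Proposition \ref{p:lin} is now a constant with $|c|\le C\xi$, and the sum in \eqref{contract} is $c\dot\Phi$. By \eqref{dde} and Lemma \ref{l:res}, the derivative of $\tilde x$ is $\dot\Phi+O(\omega)$ on $[t_0,t_0+2mT]$. Therefore
\[
\|x-\tilde x(\cdot+c)\|_{[t_0+mT-\tau,t_0+mT]}\le\bigl(\tfrac18+C\omega\bigr)\xi\le\tfrac14\xi .
\]
Start at $t_0=0$ and repeat this step with $\tilde x(\cdot+c)$ in place of $\tilde x$. The shifts are bounded by a geometric sequence, and their sum $\sigma$ satisfies
\begin{equation}\label{phase}
|\sigma|\le C\xi,\qquad |x(t)-\tilde x(t+\sigma)|\le C\xi e^{-\nu t/T},\qquad t\ge T .
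\end{equation}

Now let $\tilde x$ be the solution with initial data $\Phi$, and let $x=\tilde x(\cdot+rT)$. By \eqref{step1} we may take $\xi=C\delta$. With $T_*=rT-\sigma$, the estimate \eqref{phase} gives $|\tilde x(t+T_*)-\tilde x(t)|\le C\delta e^{-\nu t/T}$ for $t\ge2T$. So $x_*=\lim_k\tilde x(\cdot+kT_*)$ exists locally uniformly, and is a solution of period $T_*$. It lies within $C\delta$ of $\tilde x$, and hence of $\Phi$, on $[2T,2T+T_*]$. As $T_*=rT+O(\delta)$, it also lies within $C\delta$ of $\Phi$ on $[-\tau,rT]$. All translates of $x_*$ are therefore trapped, and \eqref{phase} applies to them. For $0\le t\le T$ the asserted bound follows from \eqref{growth}. \hfill$\Box$

\section{Monotone Feedback: The Spectrum and the Interaction Law}

We assume (F) and prove Proposition \ref{p:adm}. Here $A_q=-1$ and $B_q(s)=f'(\cq(s+\rho))$. The pair $(|\dot q|,|\dot{\cq}|)$ solves the system of Lemma \ref{l:tail}, with $g_1=|B_q|$ and $g_2=|B_{\cq}|$. By the first part of that lemma, $\dot q$ has no zeros and $q$ converges exponentially. The second part then gives constants $\alpha_q^\pm>0$ with
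\begin{equation}\label{qtail}
|q(s)-q(\mp\infty)|=\alpha_q^\pm e^{-\lambda_\pm|s|}\bigl(1+O(e^{-\kappa|s|})\bigr),\qquad s\to\mp\infty .
\end{equation}

\subsection{The spectrum}

The operator $\cM=\cM_q$ has a nonnegative kernel, which is positive for $s'<s+2\rho$. It fixes the positive function $v=|\dot q|$. Since $(\cM1)(s)\to\gamma^2$ as $|s|\to\infty$, there are $\theta_0<1$ and $R_0,C_0$ with
\begin{equation}\label{M1}
\cM1\le\theta_0\quad\text{for }|s|\ge R_0,\qquad \cM1\le\theta_0+C_0v\quad\text{on }\bR .
\end{equation}
Let $0\le\chi\le1$ be a compactly supported cutoff, equal to $1$ on $[-R_0,R_0]$. Then $\chi\cM$ is compact and $\|(1-\chi)\cM\|\le\theta_0$. So the spectrum of $\cM$ in $|\mu|>\theta_0$ consists of isolated eigenvalues of finite multiplicity. By \eqref{M1}, $\cM^k1\le\theta_0^k+C_0v/(1-\theta_0)$. Thus the powers of $\cM$ are bounded, which excludes eigenvalues with $|\mu|>1$ and Jordan blocks with $|\mu|=1$.

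Let $\cM u=\mu u$ with $|\mu|=1$ and $u\ne0$. From $|u|\le\|u\|\cM^k1$ we see that $|u|\le cv$ for some $c$; take the least such $c$. The function $g=cv-|u|\ge0$ satisfies $g\ge\cM g$. If $g\not\equiv0$, then $g>0$ everywhere, and $|u|\le c'v$ on $[-R_0,R_0]$ for some $c'<c$. The function $\tilde g=(|u|-c'v)^+$ vanishes on that interval and satisfies $\tilde g\le\cM\tilde g$. Hence $\|\tilde g\|\le\theta_0\|\tilde g\|$ and $\tilde g=0$, contrary to the choice of $c$. It follows that $|u|=cv$, and so $|\cM u|=\cM|u|$. Positivity of the kernel forces $u$ to have constant argument. Thus $u$ is a multiple of $v$ and $\mu=1$. The family is admissible.

\subsection{The interaction coefficients}

Since $\pi_q(u)\dot q=\lim_k\cM^ku$, the function $\zeta_q$ has the sign of $\dot q$ wherever it is nonzero, and so does $\psi_q$. By \eqref{adj}, the pair $(|\psi_q(-s)|,|\psi_{\cq}(-s)|)$ solves the system of Lemma \ref{l:tail}, with $g_1=|f'(q(-s))|$ and $g_2=|f'(\cq(-s))|$. We obtain constants $\beta_q^\pm>0$ such that, with relative errors $O(e^{-\kappa|s|})$,
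\begin{equation}\label{psitail}
|\psi_q(s)|\sim\beta_q^\pm e^{-\lambda_\pm|s|},\qquad
|\zeta_q(s)|\sim(1\pm\lambda_\pm)\beta_q^\pm e^{-\lambda_\pm|s|},\qquad s\to\pm\infty .
\end{equation}
Here the second identity in \eqref{adj} gives the form of the expansion of $\zeta_q$, and the first identity fixes its coefficient. In particular \eqref{decay} holds with $\lambda=\min\{\lambda_-,\lambda_+\}$.

Consecutive layers have opposite monotonicity, so $\psi_jz_j^+<0$ and $\psi_jz_j^->0$. Substituting \eqref{qtail} and \eqref{psitail} in \eqref{H}, we find
\[
H_j^\pm(l)=\pm\Bigl[\rho(1\pm\lambda_\pm)\beta^\pm_{q_{j-N}}\alpha^\pm_{q_{j-N\pm1}}-\beta^\pm_{q_j}\alpha^\pm_{q_{j\pm1}}+O(e^{-\kappa l})\Bigr]e^{-\lambda_\pm l}.
\]
For negative feedback the average \eqref{G} runs over both orders of the two layers. For positive feedback the constants of the two layers coincide. In either case we obtain \eqref{scalar-law} with
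\begin{equation}\label{K}
K_\pm=\pm\tfrac12\bigl[\rho(1\pm\lambda_\pm)-1\bigr]\bigl(\alpha^\pm_{\qu}\beta^\pm_{\qd}+\alpha^\pm_{\qd}\beta^\pm_{\qu}\bigr).
\end{equation}
The number $\rho(1\pm\lambda_\pm)-1$ is the slope of the strictly convex function $\gamma e^{\rho z}-1-z$ at its root $\pm\lambda_\pm$. It is positive at the larger root and negative at the smaller one. Hence $K_\pm>0$. \hfill$\Box$

\section{Generation, Slow Motion and Annihilation of Layers}

\subsection{Relaxation to a train}

Theorem \ref{t:main} does not apply to the initial data, nor during a collision. In these two phases we compare \eqref{scalar} with the round-trip map
\begin{equation}\label{Q}
(Qu)(s)=\int_{-\infty}^se^{s'-s}f\bigl(u(s'+\rho)\bigr)\,ds',\qquad S=Q^2,
\end{equation}
which acts on measurable functions $u:\bR\to[a,b]$. We need two classes of continuous functions, with parameters $L,M\ge1$:
\begin{itemize}
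\item[(A)] $u$ changes sign exactly once, and $|u(s)|\ge e^{-L}$ for $|s|\ge1$;
\item[(B)] $|u(s)|\ge1/M$ for $|s|\ge M$.
\end{itemize}
Lemma \ref{l:relax} shows that in both classes $S^ku$ is close to a single layer, or to a constant, after $O(L)$ steps. We transfer this to the delay equation. Note that solutions of \eqref{scalar} with data in $[a,b]$ remain in $[a,b]$.

\begin{lemma}\label{l:reset}
Fix $\eta,c>0$ and $M\ge1$, and let $\tau$ be large. Let $x$ solve \eqref{scalar} with values in $[a,b]$. Let $J$ be an interval of length $T$ whose $c\tau$-neighborhood $J'$ lies in $[-\tau,\infty)$. Suppose that some points of $J$ are marked, at distance at least $2c\tau$ from each other and from the ends of $J$, and that
\begin{enumerate}
\item for each marked point $s_0$, the restriction of $x(s_0+\cdot)$ to $[-c\tau,c\tau]$, continued by constants, satisfies {\rm(A)} with $L=2\ln\tau$, or {\rm(B)};
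\item $|x|\ge\tau^{-2}$ at all points of $J'$ whose distance from the marked points is at least $c\tau/4$.
\end{enumerate}
Call $s_0$ active if $x(s_0-c\tau)x(s_0+c\tau)<0$. Suppose that the number $N'$ of active points is odd for negative and even for positive feedback. Then for some $k=O(\ln\tau)$ the solution is within $\eta$ of an $N'$-layer train on $J+2kT$. The layers lie within $O(\ln\tau)$ of the active points, shifted by $2kT$. If $N'=0$, the train is to be read as one of the constants $a,b$.
\end{lemma}

\begin{proof}
Let $s\in J$, and let $u$ agree with $x$ on $[s-c\tau/4,s+c\tau/4]$. The functions $u_i=x(\cdot+iT)$ satisfy $\dot u_{i+1}=-u_{i+1}+f(u_i(\cdot+\rho))$ on this interval, and so do the functions $Q^iu$. Integrating from the left end, we obtain by induction
\[
|u_i(s')-Q^iu(s')|\le C^ie^{-(s'-s+c\tau/4)/2},\qquad s-c\tau/4\le s'\le s+c\tau/4-i\rho .
\]
For $k=O(\ln\tau)$ it follows that $x(s+2kT)-S^ku(s)\to0$ as $\tau\to\infty$, uniformly in $s$.

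If $s$ is within $c\tau/2$ of a marked point, take for $u$ the function in (1), centered at that point, and apply Lemma \ref{l:relax} with $\eta/2$. Otherwise continue $x$ by constants from $[s-c\tau/4,s+c\tau/4]$. Then $|u|\ge\tau^{-2}$ on $\bR$, and comparison with a constant shows that $S^ku$ is within $\eta/2$ of $a$ or $b$ for $k\ge C\ln\tau$. A single $k=O(\ln\tau)$ serves for all $s$. By (2) the sign of $x$ is constant between the marked regions, so the resulting layers alternate. The parity of $N'$ allows us to extend them to a pattern. As they are of order $\tau$ apart, the train differs from these local descriptions by $o(1)$.
\end{proof}

\subsection{Long-time asymptotics}

We prove Theorem \ref{t:life}. Constants may now depend on $\varphi$. We fix a small $\eta$ and a large $D'>D$, both independent of $\tau$.

\smallskip
\emph{Generation.} Choose $z_0\in(-1,0)$ to the left of all zeros of $\varphi$, and let $J=[z_0\tau,z_0\tau+T]$. Mark $0$ and the points $z\tau$ with $\varphi(z)=0$, and take $c$ small. Since the zeros are simple, (A) holds at each of them. For positive $t\in J'$ we have $\dot x=-x+f(\varphi(t/\tau-1))$, and the forcing is bounded away from zero, with the sign of $f(\varphi(-1))$. After a bounded time the same is true of $x$. So (B) holds at $0$, and this point is active exactly when $\varphi(0)f(\varphi(-1))<0$. Condition (2) holds for the same reasons.

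By Lemma \ref{l:reset}, after a time $O(\tau\ln\tau)$ the following holds with $k=1$:
\begin{itemize}
\item[$(*_k)$] on an interval of length $T$ the solution is within $\eta$ of a train with $N'=N-2(k-1)$ layers, whose gaps are, up to $O(\ln\tau)$, equal to $\tau$ times the arcs that remain after $k-1$ deletions.
\end{itemize}

\smallskip
\emph{Slow motion.} Suppose that $(*_k)$ holds with $N'\ge2$. Measure time from the end of that interval, and apply Theorem \ref{t:main} and Proposition \ref{p:adm}. Let $l$ be the gap which is initially the shortest, so that $l(0)=\ell_k\tau+O(\ln\tau)$. Since $\varphi$ is generic, the other $N'-1$ gaps initially exceed $l(0)+2c\tau$, for some $c>0$. Let $[0,t']$ be the maximal interval on which $l\ge D'$ and the other gaps are at least $l+c\tau$. On it
\[
T\dot l=-K_+e^{-\lambda_+l}-K_-e^{-\lambda_-l}+O\bigl((e^{-\kappa l}+e^{-\lambda c\tau})e^{-\lambda l}\bigr)+e(t),\qquad |e(t)|\le C\eta e^{-\nu t/T}.
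\]
The function $\tilde l=l-T^{-1}\int_0^te$ differs from $l$ by at most $1$. For large $D'$ and $\tau$ it satisfies
\begin{equation}\label{collapse}
C^{-1}\le-T\frac{d}{dt}e^{\lambda\tilde l}\le C .
\end{equation}
In particular $t'$ is finite and $l\le l(0)+1$. Using $\tilde l$ as the variable of integration, we find
\[
\frac1T\int_0^{t'}\bigl(e^{-\kappa l}+e^{-\lambda c\tau}\bigr)e^{-\lambda l}\,dt\le C\int_0^{T}\bigl(e^{-\kappa\tilde l}+e^{-\lambda c\tau}\bigr)\,d\tilde l\le C .
\]
By \eqref{main-law} and \eqref{scalar-law}, the layers which do not bound the short gap therefore move by $O(1)$. Up to $O(1)$, the two layers which bound it move only towards each other. So no other gap decreases by more than $O(1)$, and the interval ends because $l(t')=D'$. From \eqref{collapse},
\begin{equation}\label{duration}
C^{-1}Te^{\lambda l(0)}\le t'\le CTe^{\lambda l(0)},\qquad\text{and so}\qquad \ln t'=\lambda\ell_k\tau+O(\ln\tau).
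\end{equation}

\smallskip
\emph{Annihilation.} By \eqref{main-bound} and \eqref{main-law}, on $[t'-6T,t']$ the solution is within $C(\eta+e^{-\lambda D'})$ of the fixed train $\Phi(\cdot;p(t'))$. We may assume that this is less than $\frac14\min\{|a|,b\}$. Choose $J\subset[t'-4T,t'-2T]$ with its ends at midpoints of long gaps. Mark the $N'-2$ surviving layers, and one of the two colliding layers. With a suitable $c>0$, condition (2) holds, and (B) holds at each marked point with $M$ independent of $\tau$. The surviving layers are active and the colliding pair is not. By Lemma \ref{l:reset}, $(*_{k+1})$ holds at time $t'+O(\tau\ln\tau)$.

\smallskip
\emph{Counting zeros.} There is an interval of length $\tau$ which ends in $[t'-T,t']$ and begins at the midpoint of a long gap. On it $x$ has at least $N'$ sign changes. As $V$ is nonincreasing, $V\ge N'$ up to time $t'-T$. On the other hand, during the $3$ round trips that follow $(*_{k+1})$, the solution is close to a train with $N'-2$ layers in the $C^1$ norm, by \eqref{step1}, \eqref{scalar} and Lemma \ref{l:res}. Since $\dot q$ has no zeros, $x$ has exactly one zero in each cell. Hence $V\le N'-2$ by time $t'+O(\tau\ln\tau)$. If $N'=2$ this is immediate from $(*_{k+1})$. Thus $t_k^*$ is the sum of the first $k$ durations \eqref{duration}, up to $O(\tau\ln\tau)$. Since the $\ell_k$ increase, this proves \eqref{life}.

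For negative feedback the process ends within $\eta$ of a train with one layer, and Corollary \ref{c:one} applies. For positive feedback it ends with a full segment in $[a,a+\eta]$ or in $[b-\eta,b]$. These intervals are invariant. In the first case $\bar x=\limsup_{t\to\infty}x(t)$ satisfies $\bar x\le f(\bar x)$, so $\bar x=a$. The second case is symmetric. \hfill$\Box$

\section{Technical Estimates}

\subsection{Tails of positive solutions}

The use of Landau's theorem in the next proof is familiar from the theory of traveling waves, see \cite{CC}.

\begin{lemma}\label{l:tail}
Let $g_1,g_2$ be positive continuous functions with positive limits at $\pm\infty$, and let $g_1g_2\to\gamma^2$ at both ends. Let $v=(v_1,v_2)\not\equiv0$ be a bounded nonnegative solution on $\bR$ of
\[
\dot v_1=-v_1+g_1v_2(\cdot+\rho),\qquad \dot v_2=-v_2+g_2v_1(\cdot+\rho).
\]
Then $v_1$ and $v_2$ are positive and decay exponentially at both ends. If the $g_i$ converge exponentially, then there are $c_i^\pm>0$ with
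\[
v_i(s)=c_i^\pm e^{-\lambda_\pm|s|}\bigl(1+O(e^{-\kappa|s|})\bigr),\qquad s\to\mp\infty .
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{vint}
v_i(s)=\int_{-\infty}^se^{s'-s}g_i(s')v_{3-i}(s'+\rho)\,ds' .
\end{equation}
If one component is positive at $s_0$, the other is positive on $[s_0-\rho,\infty)$. By iteration both are positive everywhere. Using \eqref{vint} twice we write $v_i=\cM v_i$, where $\cM$ is a positive operator with exponentially decaying kernel and $\cM1\to\gamma^2$ at both ends. Let $W=\min\{e^{\kappa|s|},k\}$. For small $\kappa$ we have $W\cM W^{-1}1\le\theta_0<1$ outside a compact set, uniformly in $k\ge1$. Hence $\|Wv_i\|\le C+\theta_0\|Wv_i\|$, and exponential decay follows as $k\to\infty$.

We also need lower bounds. The functions $e^sv_i$ increase, so $v_i\ge ce^{-s}$ for $s\ge0$. The same monotonicity, applied on $[s-\rho/2,s]$ in \eqref{vint}, gives $v_i(s)\ge c\,v_{3-i}(s+\rho/2)$. Hence $v_i\ge ce^{Cs}$ for $s\le0$.

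Fix one end, and let $u=\chi v$, where the smooth cutoff $\chi\ge0$ is $1$ near that end and $0$ near the other. Let $\mathsf B$ be the matrix with zero diagonal and off-diagonal entries $g_1^\infty,g_2^\infty$, the limits at that end. The function $h=\dot u+u-\mathsf Bu(\cdot+\rho)$ vanishes near the other end, and is $O(e^{-\kappa|s|}|v(s+\rho)|)$ near this one. The transforms $\hat u(z)=\int e^{-zs}u\,ds$ and $\hat h$ satisfy
\[
\bigl(1+z-e^{\rho z}\mathsf B\bigr)\hat u(z)=\hat h(z),\qquad \det\bigl(1+z-e^{\rho z}\mathsf B\bigr)=(1+z)^2-\gamma^2e^{2\rho z}.
\]
By the bounds above, the abscissa of convergence $z_0$ of $\hat u_1+\hat u_2$ lies in $(0,\infty)$ for the end $-\infty$, and in $[-1,0)$ for the end $+\infty$. The transform $\hat h$ converges absolutely for some distance beyond $z_0$. Landau's theorem \cite[Ch.~II, \S5]{Wi} states that the Laplace transform of a nonnegative function is singular at the real point of its abscissa of convergence. So the determinant vanishes at $z_0$. Thus $z_0$ is $\lambda_+$ or $-\lambda_-$, respectively, and $\hat u$ has a simple pole there. Its residue is a nonzero multiple of the null vector $(\sqrt{g_1^\infty},\sqrt{g_2^\infty})$.

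In the strip $-\lambda_-\le\Re z\le\lambda_+$ we have $|1+z|\ge1+\Re z\ge\gamma e^{\rho\Re z}$, so the determinant vanishes only at the two real endpoints. It has finitely many zeros in any vertical strip, so the same is true in a slightly wider strip inside $\Re z>-1$. There $\hat u=(1+z)^{-1}\hat h+O(|z|^{-2})$ for large $|z|$. The first term is the transform of $\int_{-\infty}^se^{s'-s}h\,ds'$, which is $O(e^{z_0s-\kappa|s|})$ at the end in question. For the second term we move the line of inversion from the imaginary axis across $z_0$. The residue gives the asserted leading term, and its coefficients are positive because $v$ is.
\end{proof}

\subsection{Comparison arguments for the round-trip map}

The map $S$ in \eqref{Q} preserves order, commutes with translations, fixes both layers, and acts on constants as $f\circ f$. Its image is uniformly Lipschitz. Directly from \eqref{Q}, there is $\Gamma$ such that
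\begin{equation}\label{local}
|S^ku(s)-S^kv(s)|\le\Gamma^k\sup_{s'}e^{-|s-s'|/2}|u(s')-v(s')| .
\end{equation}
In particular $S$ is continuous for locally uniform convergence. Since $f$ is strictly monotone, continuous functions $u\le v$ satisfy
\begin{equation}\label{strong}
Su(s)=Sv(s)\quad\Longrightarrow\quad u=v\ \text{ on }(-\infty,s+2\rho].
\end{equation}

Let $q$ be a translate of either layer. If $u\le q+\eta$, then Taylor expansion of $S\max\{u,q\}$ about $q$ gives
\begin{equation}\label{onestep}
Su\le q+\eta\,\cM_q1+C\eta^2 .
\end{equation}
Let $\theta_1=(1+\theta_0)/2$ and fix a small $\eta_*<\frac14\min\{|a|,b\}$. By \eqref{M1}, for $\eta\le\eta_*$ the right side of \eqref{onestep} is at most $q(\cdot\pm C_0\eta)+\theta_1\eta$, with the sign of $\dot q$. Iteration gives barriers of Fife--McLeod type \cite{FM}: for $0\le\eta\le\eta_*$,
\begin{equation}\label{barrier}
u\le q+\eta\quad\Longrightarrow\quad S^ku\le\tilde q+\theta_1^k\eta\quad\text{for all }k\ge0,
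\end{equation}
where $\tilde q$ is a translate of $q$ by at most $C\eta$. The corresponding lower barriers are obtained in the same way. The next lemma is proved by the sliding method \cite{BN}.

\begin{lemma}\label{l:slide}
Let $\Omega$ be a nonempty set of continuous functions $\bR\to[a,b]$, compact for locally uniform convergence, with $S\Omega=\Omega$. If all its elements lie below one translate $q$ of a layer, then either $\Omega$ contains a translate of $q$, or $\Omega=\{a\}$. If they all lie above $q$, the same holds with $b$ in place of $a$.
\end{lemma}

\begin{proof}
The two statements have the same proof, and we give the first. Parametrize the translates $q^h$ of $q$ so that they decrease with $h$. If all of them are upper bounds for $\Omega$, then $\Omega=\{a\}$. Otherwise there is a largest $h$ for which $q^h$ is an upper bound. After a translation we may assume that it is $h=0$ and that $q\in\cQ$.

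Suppose that some $u\in\Omega$ touches $q$ at a point $s$. By \eqref{strong}, its preimages in $\Omega$ under $S^k$ agree with $q$ on $(-\infty,s+2k\rho]$. Since $\Omega$ is closed, $q\in\Omega$.

Suppose that no element touches $q$. By compactness, for small $h>0$ all elements lie below $q^h$ on $[-R_0-1,R_0+1]$. Let $\eta=\sup_{u\in\Omega}\|(u-q^h)^+\|\le Ch$. Outside that interval, \eqref{M1} and \eqref{onestep} give $Su-q^h\le\theta_0\eta+C\eta^2$. Since $S\Omega=\Omega$, we conclude that $\eta\le\theta_0\eta+C\eta^2$, and so $\eta=0$. This contradicts the maximality of $h=0$.
\end{proof}

\begin{lemma}\label{l:relax}
For all $\eta>0$ and $M\ge1$ there is $C$ with the following property. Let $L\ge1$, and let the continuous function $u:\bR\to[a,b]$ satisfy {\rm(A)} or {\rm(B)}. Then $\|S^ku-u_\infty\|\le\eta$ for all $k\ge CL$. Here $u_\infty$ has the same signs as $u$ near $\pm\infty$, and is either one of the constants $a,b$, or a translate of a layer by at most $CL$.
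\end{lemma}

\begin{proof}
\emph{Step 1: the plateaus.} By (F), the iterates of $e^{-L}$ under $f\circ f$ come within $\eta_*/2$ of $b$ in $O(L)$ steps. Suppose that $u\ge e^{-L}$ on a half-line. We compare $u$ with $\max\{u,e^{-L}\}$ by means of \eqref{local}. This shows that, after $O(L)$ steps, $S^ku\ge b-\eta_*$ at the points of the half-line which are at least $CL$ from its end. Negative values are treated alike. Thus we may assume that $u$ is within $\eta_*$ of $a$ or $b$ on each side of an interval around the origin. In case (A) this interval has length $O(L)$. In case (B) its length, and the number of steps used, depend only on $M$.

\emph{Step 2: case} (B). Suppose first that the signs on the two sides differ. Then $q'-\eta_*\le u\le q''+\eta_*$, where $q',q''$ are translates of one layer $q$ which depend only on $M$. Fix a small $\eta'>0$. We claim that $S^ku$ comes within $\eta'$ of a translate of $q$ after a number of steps which is bounded independently of $u$.

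If not, there are such functions $u_i$ whose first $2i$ iterates are all at distance at least $\eta'$ from the translates of $q$. Along a subsequence, $S^{i+k}u_i$ converges locally uniformly for every $k\in\bZ$. Let $\Omega$ be the closure of the limiting orbit; it is compact and $S\Omega=\Omega$. By \eqref{barrier}, $\Omega$ lies between two translates of $q$, and all the limits involved are uniform on $\bR$. So $\Omega$ is at distance at least $\eta'$ from the translates of $q$, and $\Omega\ne\{a\}$. This contradicts Lemma \ref{l:slide}, and the claim is proved. The barriers also show that the translate in the claim is a bounded one, and that all later iterates stay within $C\eta'\le\eta$ of it.

Suppose next that both signs are negative. Then $u-\eta_*$ lies below a translate of $\qu$ and below a translate of $\qd$. We claim that $S^ku\le a+\eta'$ after a bounded number of steps. If not, the same construction gives a set $\Omega\ne\{a\}$; the limits are again uniform, because the minimum of the two barriers tends to $a$ at both ends. This set lies below translates of both layers, so it contains no layer, contrary to Lemma \ref{l:slide}. The bound $S^ku\le a+\eta'$ persists, by comparison with a constant. Two positive signs are treated alike.

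\emph{Step 3: case} (A). We shorten the transition region at a fixed rate, in the spirit of the squeezing method of \cite{Ch97}. Assume that $u$ passes from negative to positive values; the other case is the same with $\qd$ in place of $\qu$. If $u$ changes sign at most once, then $e^sQu(s)$ tends to $0$ at $-\infty$ and is monotone on each of two complementary half-lines. So all iterates of $u$ change sign at most once. Call $[s_-,s_+]$ a \emph{transition interval} for $u$ if $u\le a+\eta_*$ on $(-\infty,s_-]$ and $u\ge b-\eta_*$ on $[s_+,\infty)$.

Apply \eqref{barrier} to the translate of $\qu$ which equals $b-\eta_*$ at $s_-$. This gives a constant $C_2$ such that
\begin{equation}\label{retreat}
S^ku\le a+\eta_*\quad\text{on }(-\infty,s_--C_2],\qquad k\ge1 .
\end{equation}
Let $\bar u$ be equal to $a+\eta_*$ for $s\le s_-$ and to $0$ for $s>s_-$. Its $\omega$-limit set under $S$ lies below $0$ and, by \eqref{barrier}, below a translate of $\qu$. By Lemma \ref{l:slide} this set is $\{a\}$. Hence for any large fixed $k_0$ we have $S^{k_0}\bar u\le a+\eta_*/2$ on $[s_--C_2,s_-+C_2+1]$. If $u\le0$ on $(-\infty,s_-+M_0]$, then $\min\{u,\bar u\}=u$ there. For $M_0$ large in terms of $k_0$, it follows from \eqref{local} and \eqref{retreat} that in this case
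\begin{equation}\label{advance}
S^{k_0}u\le a+\eta_*\quad\text{on }(-\infty,s_-+C_2+1].
\end{equation}
The analogues of \eqref{retreat} and \eqref{advance} at $s_+$ follow from the lower barriers. We take $C_2$, $k_0$ and $M_0$ to be the same for both ends.

If $s_+-s_-\ge2M_0$, the sign change of $u$ is at distance at least $M_0$ from one of the ends. After $k_0$ steps that end can be moved inwards by $C_2+1$, while the other is moved outwards by $C_2$. So $S^{k_0}u$ has a transition interval which is shorter by $1$. After $O(L)$ repetitions the interval has length at most $2M_0$ and lies within $O(L)$ of the origin. Step 2 now completes the proof.
\end{proof}

\section{Discussion: Weak damping and slow motion}

Measured in the time $t$, the manifold of trains attracts at the rate $\nu/T$, which tends to zero as the delay grows. This does not limit the range of Theorem \ref{t:main}, because the layers move with speed $O(\delta/T)$. During one decay time they drift by $O(\delta)$, and this is small as soon as the layers are a large fixed distance apart, however long the delay may be.

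Several questions remain open. For non-monotone feedback, and for laser models, condition (3) of Definition \ref{d:adm} has to be checked by other means; it is a single spectral problem which does not involve $\tau$. Systems with a phase symmetry have further neutral modes, and are not covered by the definition as it stands. For positive feedback without symmetry, the rising and falling layers in general have different values of $\rho$, and metastability is not expected \cite{GMP}. In Theorem \ref{t:life} we have excluded ties between shortest arcs, and we have not determined the power of $\tau$ in \eqref{life}. Both would require a finer description of the displacement which a zero undergoes while it steepens into a layer.

\end{document}
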